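\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Teich}{\operatorname{Teich}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[Nearly optimal volume bounds]{Nearly optimal lower bounds on volumes of \\ end-periodic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Field, Kent, Leininger, and Loving bounded the volume of the compactified mapping torus of a strongly irreducible end-periodic homeomorphism $f$ from below by its translation length on the pants graph, times an unspecified function of the capacity of $f$. We show that this function can be taken to be a universal multiple of $1/\log^2 n$, where $n$ is the size of the capacity. We also show that it cannot be of larger order than $1/\log n$. In particular, it cannot be replaced by a universal constant.
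\end{abstract}

\maketitle

\section{Introduction}

The monodromy of a fibered hyperbolic $3$-manifold determines its volume, and one would like to read the volume off from combinatorial data. For fibers of finite type, Brock \cite{Brock2} showed that translation length on the pants graph does this up to a factor depending on the fiber. Now let $S$ be a surface with finitely many ends, all accumulated by genus, and let $f\colon S\to S$ be a strongly irreducible end-periodic homeomorphism. Its compactified mapping torus $\overline M_f$ is hyperbolic with totally geodesic boundary, and
\begin{equation}\label{E:known}
C_2\,\tau(f)\le \Vol(\overline M_f)\le V_{\rm oct}\,\tau(f),
\qquad
\tau(f)=\inf_{P\in\mathcal P(S)}\liminf_{k\to\infty}\frac{d(P,f^kP)}k .
\end{equation}
The upper bound is due to Field, Kim, Leininger, and Loving \cite{Upper}, and its constant is universal. The lower bound is the main theorem of Field, Kent, Leininger, and Loving \cite{Lower}. There $C_2$ is an unspecified function of the \emph{capacity} $(\chi(f),\xi(f))$, where $\chi(f)$ is the largest Euler characteristic of a core for $f$ and $\xi(f)=\frac32|\chi(\partial\overline M_f)|$.

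We determine how the best value of $C_2$ decays with the capacity, up to one logarithmic factor. Put
\[ n(f)=|\chi(f)|+\xi(f). \]

\begin{theorem}\label{T:main}
There is a universal constant $c>0$ such that every strongly irreducible end-periodic homeomorphism $f$ of a surface with finitely many ends, all accumulated by genus, satisfies
\[ \frac{c}{\log^2 n(f)}\,\tau(f)\le \Vol(\overline M_f). \]
\end{theorem}

In view of the upper bound in \eqref{E:known}, one might hope to remove the capacity altogether. This is impossible, even when $S$ and $\xi(f)$ are fixed.

\begin{theorem}\label{T:examples}
There are a constant $C$ and strongly irreducible end-periodic homeomorphisms $f_q$ of the two-ended ladder surface, with $\xi(f_q)=6$ and $n(f_q)\to\infty$, such that
\[ \Vol(\overline M_{f_q})\le \frac{C}{\log n(f_q)}\,\tau(f_q). \]
\end{theorem}

\subsection*{Historical notes and future directions}

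The proof in \cite{Lower} adapts Brock's method \cite{Brock1,Brock2}; see also the survey \cite{Loving}. It counts geodesics shorter than a Bers constant and applies the Masur--Minsky machinery, and both steps are expensive in large genus. For quasi-Fuchsian manifolds of genus $g$, Aougab, Taylor, and Webb \cite{ATW} made this method effective, with a multiplicative constant decaying exponentially in $g\log g$ (see the discussion in \cite[\S1.2]{BBB}). Lackenby and Yazdi \cite{LY} bound pants distance with constants polynomial in the genus, but in terms of intersection number rather than volume.

Schlenker \cite{Schlenker} used renormalized volume to bound convex core volume from above, and Bridgeman, Brock, and Bromberg \cite{BBB} used its Weil--Petersson gradient flow to bound it from below, with a genus-dependent constant. Section~\ref{S:renormalized} borrows their strategy of decreasing renormalized volume and reopening pinched curves. The collar computation there is close to the model flow of \cite{BBV}. The pants decompositions of Section~\ref{S:mirrors} are of the Morse-theoretic kind used by Hatcher and Thurston \cite{HT}, and the two recursions in that section are in the spirit of Disarlo--Parlier \cite{DP} and Eppstein \cite{Eppstein}. Theorem~\ref{T:examples} uses the encoding method of Sleator, Tarjan, and Thurston \cite{STT}, together with the observation, exploited by Guth, Parlier, and Young \cite{GPY}, that there are only about $g^g$ types of pants decomposition in genus $g$.

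We do not close the gap between $\log n$ and $\log^2 n$. Our proof also uses the infinite genus of $S$, and we do not know whether Theorem~\ref{T:main} has an analogue for closed fibers.

\subsection*{Comparison with the earlier proof}

We do not count short geodesics. We first show that convex core volume controls an $L^1$ metric on Teichm\"uller space, with constants independent of the genus. A path of length $L$ in this metric gives about $L$ local modifications of a graph on the surface.

A local change in a graph can affect many curves of an associated pants decomposition. However, an arc system doubles to a multicurve on the union of the surface and its mirror image, and a flip then changes just one curve. We show that with a mirror attached, each local modification costs $O(\log^2|\chi|)$ pants moves on average.

An attracting end of $S$ has enough genus to serve as the mirror. The process scrambles the pants decomposition of the mirror, but this costs nothing, because the infimum defining $\tau(f)$ allows any pants decomposition near the ends.

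\subsection*{Outline of the paper}

Section~\ref{S:prelim} collects preliminaries. Section~\ref{S:mirrors} contains the combinatorics of mirrors and Section~\ref{S:renormalized} the estimate for the $L^1$ metric. These are combined in Section~\ref{S:interpolation}. We prove Theorem~\ref{T:main} in Section~\ref{S:volume} and Theorem~\ref{T:examples} in Section~\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

Surfaces are oriented. The letter $C$, the notation $\lesssim$ and $O(\cdot)$, and the word ``bounded'' refer to universal constants unless we say otherwise.

\subsection{Pants graphs and simplicial volume}

As in \cite{Lower}, an elementary move has length $1$ in a one-holed torus and length $2$ in a four-holed sphere. Peripheral curves are regarded as belonging to every pants decomposition. We use three standard facts. Capping a boundary component with a disk does not increase pants distance. On a surface of bounded complexity, pants decompositions with bounded intersection number are at bounded distance. Finally, for a one-holed surface of genus $g$, the quotient of the pants graph by the mapping class group has diameter $O(g\log 2g)$; see \cite[Appendix]{RT}.

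We write $\|N\|$ for the simplicial volume of a compact $3$-manifold with empty or toral boundary. It is at most the number of tetrahedra in a triangulation, does not increase under Dehn filling, is additive under gluing along incompressible tori, and is proportional to the volume when $N$ is hyperbolic \cite{Gromov,Thurston}.

\subsection{Cores}

Until Section~\ref{S:examples}, fix $f$ as in Theorem~\ref{T:main} and write $n=n(f)\ge 6$. Strong irreducibility means that $f$ has no periodic curve, no periodic line, and no \emph{reducing} curve, that is, no curve which leaves every compact set under both forward and backward iteration. By Miyamoto's theorem \cite{Miyamoto},
\begin{equation}\label{E:Miyamoto}
6\le \xi(f)\lesssim\Vol(\overline M_f).
\end{equation}

A \emph{core} is a compact essential subsurface $Y$ with $S-Y=U_+\sqcup U_-$, where the components of $U_+$ and $U_-$ are nesting neighborhoods of the attracting and repelling ends, and $f^{\pm1}(U_\pm)\subset U_\pm$. Fix a core with $\chi(Y)=\chi(f)$, and isotope $f$ so that $f^{\pm1}(\overline U_\pm)\subset U_\pm$.

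We need two results from \cite{Lower}. Every component of $Y$ meets both $\overline U_+$ and $\overline U_-$ \cite[Lemma 2.4]{Lower}. Also, pushing $U_\pm$ along flow lines onto $\partial\overline M_f$ makes $Y$ a properly embedded, incompressible, boundary incompressible surface in $\overline M_f$ \cite[\S3.2 and Proposition 3.4]{Lower}. An annular component of $Y$ would give a reducing curve, so $Y$ has at most $3n$ boundary components.

For $k\ge1$ set
\[ \Sigma_k=S-(U_-\cup f^kU_+),\qquad\text{so that}\qquad |\chi(\Sigma_k)|=|\chi(f)|+\tfrac13k\,\xi(f). \]
Cut $\overline M_{f^k}$ along one lift of $Y$. The flow lines identify the result with $\Sigma_k\times[0,1]$, with its vertical boundary collapsed. The two copies of $Y$ appear as $Y$ in one horizontal face and $f^kY$ in the other.

\begin{lemma}\label{L:connected}
If $k\ge6n$, then $\Sigma_k$ is connected and meets each component of $U_+$ in a connected set.
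\end{lemma}

\begin{proof}
Let $\Delta_j=\overline U_+-f^jU_+$. Every component of $\Delta_j$ meets $\partial U_+$, since otherwise it would be a component of $f^jY$ missing $f^j\overline U_-$. Partition the curves of $\partial U_+$ according to the component of $\Delta_j$ containing them. These partitions become coarser as $j$ grows, and each determines the next because $\Delta_{j+1}=\Delta_1\cup f\Delta_j$. They are therefore constant for $j\ge3n$, and equal to the partition by components of $\overline U_+$. This proves the second claim.

The same holds at the repelling ends. So $f^{-3n}\Sigma_k$ is obtained from $S$ by replacing each component of $\overline U_\pm$ with a connected subsurface containing its boundary, and is connected.
\end{proof}

\begin{lemma}\label{L:closing}
Let $\alpha$ be the union of $\partial Y$ and a pants decomposition of $Y$. If $R\supset\alpha$ and $R'\supset f^k\alpha$ are pants decompositions of $\Sigma_k$, then $k\,\tau(f)\le d(R,R')$.
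\end{lemma}

\begin{proof}
Extend $R$ to a pants decomposition $P$ of $S$ using the translates $f^{jk}(R\cap \overline U_+)$ and $f^{-jk}(R'\cap f^k\overline U_-)$ for $j\ge1$. Then $f^kP$ equals $R'$ on $\Sigma_k$ and equals $P$ elsewhere.
\end{proof}

\section{Mirrors and pants}\label{S:mirrors}

\subsection{Doubling}

Let $F$ be a compact surface, possibly disconnected, with finitely many marked points on $\partial F$. A boundary component is a \emph{rim} if it contains a marked point and a \emph{hole} otherwise. Let $DF$ be obtained by gluing $F$ to its mirror image along small boundary intervals around the marked points. Arcs joining marked points double to closed curves in $DF$.

A \emph{full system} is a collection of disjoint arcs and curves cutting $F$ into triangles, unmarked pairs of pants, and annuli with one marked point. Triangles and such annuli double to pairs of pants, so a full system doubles to a pants decomposition of $DF$. We write $\delta(\sigma,\sigma')$ for the pants distance between the doubles of two full systems. If each rim has one marked point, a pants decomposition of $F$, with its rim-parallel curves, is a full system, and $\delta\le 2d$ on these.

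A \emph{triangulation} is a full system without closed curves. A \emph{flip} replaces one arc by another in the union of two adjacent pieces, and moves a bounded $\delta$-distance. A \emph{spine} is a system of arcs cutting $F$ into annuli, each having a hole on one side and marked points on the other. Every spine extends to a triangulation.

\begin{lemma}\label{L:gather}
Let $T$ be a triangulation with $p$ pieces containing a spine $\mathbf a$. After $O(p)$ flips, $T$ contains a loop parallel to each rim, and the copy $F^\circ$ of $F$ cut off by these loops has a spine in $T$ which is isotopic to $\mathbf a$, with endpoints allowed to slide.
\end{lemma}

\begin{proof}
Let $v_0,v_1,v_2$ be consecutive marked points on a rim, with $v_0\ne v_1$. The piece along the segment $v_0v_1$ is a triangle. Collapse it, identifying $v_0$ with $v_1$ and its other two sides with each other, to get a triangulation $\bar T$. The spine survives, because none of its complementary regions is a disk.

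Conversely, given an end of an arc or rim segment at the merged vertex, we can \emph{open} $\bar T$ by splitting the vertex there and widening that arc or segment to a triangle. One of these openings is $T$. Openings at consecutive ends differ by at most one flip: both add one arc to the system in which the piece between the two ends has been given an extra side.

Run through the ends that came from $v_1$. The last opening is a copy of $\bar T$ together with a triangle $v_0v_1v_2$. Cut off this triangle and repeat with $v_2$, and so on around each rim. The number of flips spent on a marked point is at most its valence in $T$.
\end{proof}

Suppose each rim has one marked point, and let $\mathbf a=(a_1,\dots,a_r)$ be an ordered spine. Let $W_j$ be a regular neighborhood of the union of the rims and $a_1,\dots,a_j$. Each $W_j-W_{j-1}$ consists of a pair of pants and annuli. So the curves $\partial W_j$, $0\le j\le r$, form a pants decomposition $P(\mathbf a)$ once duplicates are discarded. It is unchanged when endpoints slide along the rims.

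\begin{lemma}\label{L:sort}
If $T$ is a triangulation containing $\mathbf a$, then $\delta(T,P(\mathbf a))\lesssim r\log2r$. Hence reordering $\mathbf a$ moves $P(\mathbf a)$ a $\delta$-distance $O(r\log 2r)$.
\end{lemma}

\begin{proof}
Discard the annular components of $F$, so that $T$ has at most $4r$ pieces. Let $e(r)$ be the supremum of $\delta(T,P(\mathbf a))$. When $r=1$ there are finitely many configurations up to homeomorphism, so $e(1)<\infty$.

For $r\ge2$ let $s=\lfloor r/2\rfloor$, and cut $F$ along $a_1,\dots,a_s$. The result $F_1$ has spine $a_{s+1},\dots,a_r$. Apply Lemma~\ref{L:gather} to $F_1$ and then induction to $F_1^\circ$. At cost $Cr+e(r-s)$ we reach a full system on $F$ consisting of the curves $\partial W_j$ for $j\ge s$ and a triangulation of $W_s$ containing its spine $a_1,\dots,a_s$. Now apply induction to $W_s$. Thus $e(r)\le e(s)+e(r-s)+Cr$.
\end{proof}

\subsection{Frames}

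Let $Z$ be a compact connected surface with one marked point, and hence one rim. A \emph{frame} is a connected finite graph $G\subset Z$ containing the rim, whose complementary regions are open disks, called \emph{faces}, or collars of holes. A \emph{cut set} is a finite set $J$ of interior points of edges such that $G-J$ deformation retracts to the rim. Its cardinality $-\chi(G)$ is the \emph{rank} of $G$.

A regular neighborhood of $G$ is a collar of the rim with one band attached for each point of $J$. An ordering of $J$ thus gives a pants decomposition $P(\mathbf a)$ of this neighborhood, and capping the faces gives one of $Z$. We call the latter \emph{adapted} to $(G,J)$. Each of its curves runs at most twice over each edge of $G$.

Fix a constant $K$. A \emph{move} from $(G,J)$ to $(G',J')$ is one of the following.
\begin{enumerate}
\item[(a)] $G'=G$, and $J'$ is obtained by exchanging one point of $J$ for another.
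\item[(b)] One of $G$ and $G'$ contains the other.
\item[(c)] $G'=h(G)$, where $h$ is supported in an annulus having a core curve that meets $G$ in at most $K$ points.
\end{enumerate}
Each move has a \emph{support} $B$. In (a) it is the pair of exchanged points. In (b) and (c) it is a connected union of closed faces of $G$, and also of $G'$, which in case (c) contains the annulus. We require that $G=G'$ outside the interior of $B$, that $J=J'$ outside $B$, and that $B$ contains at most $K$ points of each of $J$ and $J'$.

Suppose $G,G',B$ are as in (b) or (c), and $B$ meets at most $K$ edges of each graph. Then every cut set $J$ has a successor $J'$. Indeed, $G'\cap B$ is connected, so $G'-(J-B)$ is connected, and each of its cycles other than the rim can be cut inside $B$. Also, any two cut sets of a frame of rank $r$ are joined by at most $r$ exchanges.

\begin{proposition}\label{P:moves}
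Let $(G_t,J_t)$, $0\le t\le m$, be frames of rank at most $r$ with cut sets, consecutive ones differing by a move. If $P$ and $P'$ are adapted to the first and the last, then
\[ \delta(P,P')\lesssim (m+r)\log^2 2r, \]
with a constant depending only on $K$.
\end{proposition}

\begin{proof}
Let $D(r,m)$ be the supremum of $\delta(P,P')$ over all surfaces and all such sequences of at most $m$ moves. It is subadditive in $m$.

First, $D(K,1)$ is bounded. In cases (a) and (b), $P$ and $P'$ run boundedly many times over the edges of a single graph of bounded rank, so they have bounded intersection number. In case (c) this applies to $h(P)$ and $P'$. Moreover $P$ meets the core of the annulus boundedly often, so it is at bounded distance from a pants decomposition fixed by $h$, and hence from $h(P)$.

Next we claim that
\begin{equation}\label{E:localize}
D(r,m)\le D(Km,m)+Cr\log2r .
\end{equation}
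Let $U$ be the union of the supports. Outside the interior of $U$ the graph never changes, and the frontier of $U$ lies in every $G_t$. The set $J_*=J_t-U$ is independent of $t$. We have $|J_t\cap U|\le Km$. To see this, follow a point of $J_t\cap U$ forward or backward in time to the first move whose support contains it; each move accounts for at most $K$ points.

Let $G_t^-$ be $G_t$ with small intervals around $J_*$ removed. The set $G_t^-\cup U$ is independent of $t$. Let $W$ be a regular neighborhood of it. Then the pairs $(G_t^-,J_t\cap U)$ are frames with cut sets in $W$, of rank at most $Km$, related by the same moves.

By Lemma~\ref{L:sort}, at cost $Cr\log2r$ we may reorder $J_0$ and $J_m$ so that $J_*$ comes last, in the same order in both. Let $W^+$ be $W$ with the bands of $J_*$ attached. Now $P$ and $P'$ are obtained, by capping, from pants decompositions of $W^+$ that agree outside $W$ and are adapted to $G_0^-$ and $G_m^-$ inside $W$. Since $DW\subset DW^+$, this proves \eqref{E:localize}.

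Put $E(m)=D(Km,m)$. Then $E(2m)\le2D(2Km,m)\le 2E(m)+Cm\log2m$, so $E(m)\lesssim m\log^22m$. Finally, divide the given sequence into blocks of at most $r$ moves.
\end{proof}

\section{Renormalized volume}\label{S:renormalized}

Let $\Sigma$ be a compact connected surface with $\chi(\Sigma)<0$, and let $\Teich(\Sigma)$ be the Teichm\"uller space of finite-area hyperbolic structures on its interior. Give a tangent vector the norm $\int|\mu|\,dA$, where $\mu$ is its harmonic Beltrami representative and $dA$ is hyperbolic area. Let $d_1$ be the resulting path metric. The Bers reproducing kernel has total mass $3$, so for any other representative $\nu$,
\begin{equation}\label{E:Bers}
\int|\mu|\,dA\le3\int|\nu|\,dA .
\end{equation}
Write $V_C(X_0,X_1)$ for the convex core volume of the quasi-Fuchsian manifold $Q(X_0,X_1)$.

\begin{theorem}\label{T:L1}
For all $X_0,X_1\in\Teich(\Sigma)$, we have $d_1(X_0,X_1)\lesssim V_C(X_0,X_1)+|\chi(\Sigma)|$.
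\end{theorem}

Fix $X_0$ and $X_1$, and let $V(X)$ be the renormalized volume of $Q(X,X_1)$. Let $\phi_X$ be the Schwarzian derivative of the map uniformizing the component of the domain of discontinuity that covers $X$, and let $\|\phi_X\|$ be its pointwise hyperbolic norm. We use the following facts.
\begin{enumerate}
\item[(V1)] $dV(\nu)=\Re\int\phi_X\nu$. See \cite{TT,KS} and, for surfaces with cusps, \cite{GMR}.
\item[(V2)] $V_C-C|\chi(\Sigma)|\le V\le V_C$. See \cite{Schlenker} and, with cusps, \cite{VP}. The bending lamination has length $O(|\chi(\Sigma)|)$ \cite{BC}, so the $1$-neighborhood of the convex core has volume at most $V+C|\chi(\Sigma)|$.
\item[(V3)] $\|\phi_X\|\le3/2$ (Nehari). If $\|\phi_X\|\le1/4$ everywhere, then the Teichm\"uller distance $d_T(X,X_1)$ is at most $1$ (Ahlfors--Weill).
\end{enumerate}
In particular $V$ is $\frac32$-Lipschitz for $d_1$. For a small universal constant $\eta>0$, put
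\[ \Phi(X)=V(X)+\eta\, d_1(X_0,X). \]
The metric $d_1$ is incomplete, so we must show that minimizing sequences for $\Phi$ do not degenerate.

\begin{lemma}\label{L:unpinch}
There is $\epsilon_0>0$, depending on $X_0$ and $X_1$, such that if $\Phi(X)<\inf\Phi+\epsilon_0$, then $X$ has no closed geodesic shorter than $\epsilon_0$.
\end{lemma}

\begin{proof}
Suppose that $V(X)\le V(X_0)+1$ and that $c$ is a very short geodesic on $X$. Write its collar as $\{0<\Im w<m_0\}/\Z$, where $m_0=\pi/\ell_X(c)-O(1)$. For $z=s+im$, let $X_z$ be obtained by replacing the collar with a flat annulus $A_z$ of modulus $m$, glued with twist $s$. This is a holomorphic family with $X_{im_0}=X$. We consider only $m\ge m_1$, where $m_1$ is a large universal constant.

The vectors $\partial_m$ and $\partial_s$ are represented by $-\frac12 d\bar w/dw$ and $\frac i2d\bar w/dw$ on the middle band of height $1$ in $A_z$. This band has hyperbolic area $O(m^{-2})$, so the family has $d_1$-speed $O(|dz|/m^2)$. Traveling up, across, and down, we see that
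\begin{equation}\label{E:diam}
\{X_z:\Im z\ge m\}\text{ has $d_1$-diameter }O(1/m).
\end{equation}
In particular $V(X_z)\le V(X_0)+C$.

\smallskip\noindent\emph{Step 1: the derivative of $V$.}
Let $\ell$ be the length of $c$ on $X_z$. Let $\mathcal L$ be its complex length in $Q(X_z,X_1)$, using the branch that is real on Fuchsian groups.

A conformal embedding $a\colon A_z\to\C/\Z$ homotopic to the inclusion satisfies $a'=1+O(e^{-2\pi t})$ at distance $t\ge1$ from $\partial A_z$. Indeed, $a''/a'$ is bounded there by Koebe's theorem, its Fourier series has no constant term, and $a'$ has mean $1$. On $A_z$, the Fuchsian and quasi-Fuchsian projective structures have developing maps $e^{\ell a}$ and $e^{\mathcal Lb}$ for two such embeddings $a$ and $b$. Also $|\mathcal L|\le2\ell$ by Bers' inequality. Hence $\phi_{X_z}=\big(\frac12(\ell^2-\mathcal L^2)+O(e^{-m})\big)dw^2$ on the middle band, and (V1) gives
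\begin{equation}\label{E:dV}
\partial_mV=\tfrac14\Re(\mathcal L^2-\ell^2)+O(e^{-m}).
\end{equation}

\smallskip\noindent\emph{Step 2: $m\le\pi/\ell\le m+C$.}
The first inequality is monotonicity of modulus. For the second, trim a bounded amount from the ends of $A_z$ to get an annulus $A_z^-$ inside the collar of $c$ in $X_z$. By the estimate on $a'$, that collar contains an essential annulus of modulus at least $\frac12(\pi/\ell-m)-C$ disjoint from $A_z^-$. The surface $X_z-A_z^-$ is independent of $z$, so Gr\"otzsch's inequality in $X$ gives $\frac12(\pi/\ell-m)+m_0-C\le\pi/\ell_X(c)\le m_0+C$.

\smallskip\noindent\emph{Step 3: the complex length.}
Put $\omega=2\pi i/\mathcal L$, a holomorphic function of $z$. We claim that
\begin{equation}\label{E:omega}
|\Im(\omega-z)|\le H,
\end{equation}
where $H$ depends only on $X_0$ and $X_1$.

Remove the fixed points of $c$ from the sphere and divide by $c$ to get the torus $\C/(\Z+\omega\Z)$. The limit set divides it into two horizontal annuli, of moduli $\pi/\ell$ and $\pi/\ell_{X_1}(c)$. Let $h$ be the measure of the set of heights of horizontal circles that meet the limit set. Gr\"otzsch's inequality gives
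\[ \pi/\ell\le\Im\omega\le\pi/\ell+\pi/\ell_{X_1}(c)+h. \]

To bound $h$, choose $R$ so that $|\mathcal L|\cosh R$ is one tenth of the Margulis constant. The shell between distances $R$ and $R+1$ from the geodesic $c$ is embedded. Radial projection identifies it, by a uniformly bi-Lipschitz map, with the product of our torus and $[0,1]$, and its horizontal circles have length less than $1$. The radial ray toward a limit point lies in the convex core. So the $1$-neighborhood of the convex core contains a part of the shell of volume $\gtrsim h$. By (V2), $h\lesssim V(X_0)+C|\chi(\Sigma)|$. Since $\ell_{X_1}(c)$ is at least the systole of $X_1$, \eqref{E:omega} follows from Step 2.

\smallskip\noindent\emph{Step 4: opening the curve.}
The gradient estimate for bounded harmonic functions gives $|\omega'-1|\lesssim H/m$ for $m\ge2m_1$. Take $M$ large in terms of $H$. Then there is $s$ with $\Re\omega(s+iM)=0$, and for $m\ge M$,
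\[ |\omega(s+im)-im|\le H+CH\log(m/M)\le m/10 . \]
Along this ray $\Re\mathcal L^2\ge3\pi^2/m^2$ and $\ell^2\le\pi^2/m^2$, so \eqref{E:dV} gives $\partial_mV\ge4/m^2$. Choose $\eta$ so that $\eta$ times the $d_1$-speed is at most $1/m^2$. If $m_0\ge M$, then integrating and using \eqref{E:diam} gives
\[ \Phi(X_{s+iM})\le\Phi(X_{s+im_0})-\frac3M+\frac3{m_0}\le\Phi(X)-\frac3M+\frac C{m_0}. \]
Thus $\Phi(X)\ge\inf\Phi+1/M$ as soon as $m_0\ge CM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:L1}]
The function $\Phi$ is continuous and bounded below, and $d_T$ is complete. For any $0<\theta<\min(\epsilon_0,1)$, Ekeland's variational principle \cite{Ekeland} gives a point $X$ with $\Phi(X)\le\inf\Phi+\theta$ and $\Phi(X')\ge\Phi(X)-\theta\,d_T(X,X')$ for all $X'$. By (V1) and \eqref{E:Bers}, every Beltrami differential $\nu$ on $X$ satisfies
\[ \Re\int\phi_X\nu\le3\eta\int|\nu|\,dA+\theta\|\nu\|_\infty . \]
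Take $\nu=\bar\phi_X/|\phi_X|$ on $E=\{\|\phi_X\|\ge1/8\}$ and $\nu=0$ elsewhere. For $\eta\le1/48$ we get $\area(E)\le16\theta$.

Suppose $\|\phi_X\|>1/4$ at some point. By Nehari's bound, $\|\phi_X\|$ is uniformly Lipschitz and decays uniformly in the cusps. Together with Lemma~\ref{L:unpinch}, this bounds $\area(E)$ from below in terms of $\epsilon_0$, which is a contradiction for small $\theta$.

Hence $d_T(X,X_1)\le1$, and so $d_1(X,X_1)\lesssim|\chi(\Sigma)|$. Finally $\eta\,d_1(X_0,X)\le V(X_0)+1-V(X)$, and (V2) completes the proof.
\end{proof}

\section{Interpolation by frames}\label{S:interpolation}

In this section $\Sigma$ is compact and connected, with nonempty boundary and $\chi(\Sigma)<0$. Set $\epsilon=10^{-3}$.

\begin{proposition}\label{P:frames}
For $X_0,X_1\in\Teich(\Sigma)$ there is a sequence of $O(d_1(X_0,X_1)+1)$ connected graphs in $\Sigma$ with the following properties.
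\begin{enumerate}
\item Each contains $\partial\Sigma$, cuts $\Sigma$ into disks, has $O(|\chi(\Sigma)|)$ edges, and has boundedly many vertices on each boundary component.
\item Consecutive graphs differ as in (b) or (c), with a support meeting at most $K$ edges, where $K$ is universal.
\item The first contains disjoint representatives of all curves of length at most $\epsilon/2$ on $X_0$, and the last does the same for $X_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a piecewise smooth path from $X_0$ to $X_1$ of length $L\le d_1(X_0,X_1)+1$, with harmonic velocity $\mu_t$. Its horizontal lift is a path of hyperbolic metrics on a fixed surface, along which logarithms of lengths change at rate at most $|\mu_t|$. Let $\iota(x)$ be the current length of the shortest essential loop at $x$; the function $\log\iota$ is $1$-Lipschitz. Identify $\Sigma$ with the complement of fixed cusp neighborhoods on which $\iota<\epsilon/100$ at all times.

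\smallskip\noindent\emph{Step 1: patches.}
A \emph{patch} born at a point $x$ is one of two kinds of set.
\begin{itemize}
\item If $\iota(x)\ge\epsilon$, it is a disk about $x$ with radius in $[\epsilon/8,\epsilon/4]$. Its \emph{graph} is its boundary.
\item If $\iota(x)<\epsilon$, it is the annular component of $\{\iota\le\lambda\}$ containing $x$, for some $\lambda\in[2\epsilon,3\epsilon]$. Its graph is its boundary together with one geodesic arc crossing it perpendicularly.
\end{itemize}
After its birth a patch is a fixed subset of $\Sigma$. Its \emph{deep part} is the part where $\iota<\epsilon/4$ at birth, and its \emph{zone} is the $1$-neighborhood, at birth, of the rest. It \emph{expires} when the time integral of $\max_{\rm zone}|\mu_t|$ reaches $\log 1.1$.

Up to and including that moment, the metric on the zone has changed by a factor of at most $1.1$. So has $\min(\iota,1)$ on the patch outside its deep part. The thin parts are collars and cusps, so the following hold throughout the life of a patch.
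\begin{enumerate}
\item[(i)] A disk patch lies in $\{\iota\ge0.9\epsilon\}$ and contains the $\epsilon/10$-ball about its center.
\item[(ii)] An annular patch lies in one component of $\{\iota\le4\epsilon\}$ and contains all points of that component with $\iota\le\epsilon$. Its deep part lies in $\{\iota\le0.3\epsilon\}$.
\item[(iii)] The graph of a patch has bounded length outside the deep part.
\end{enumerate}

At the start, create patches one at a time at uncovered points until their interiors cover $\Sigma$. When a patch expires, create new ones in the same way until the others cover $\Sigma$, and then delete it. Simultaneous expirations are treated one after another.

Leaving aside the patch being replaced, the centers of the disks are $\epsilon/10$-separated by (i), and the annuli have distinct cores by (ii). So there are $O(|\chi(\Sigma)|)$ patches at any time, each meets boundedly many others, and each expiration causes boundedly many births. Moreover the $1$-neighborhoods of the zones have bounded overlap, and $\iota$ is bounded below on them. The mean value inequality for holomorphic quadratic differentials now gives
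\[ \sum_{\rm patches}\max_{\rm zone}|\mu_t|\lesssim\int|\mu_t|\,dA . \]
Hence there are $O(L)$ expirations.

\smallskip\noindent\emph{Step 2: bounding intersections.}
Let $\Gamma$ be the union of the graphs of the current patches. By (ii) and (iii), it has bounded length in each unit ball, outside $\{\iota\le0.3\epsilon\}$. By the coarea formula, we can choose the radius of a new disk so that its boundary meets $\Gamma$ transversely in boundedly many points.

For a new annulus we choose $\lambda$ in the same way. We also choose an inner annulus $A'=\{\iota\le\lambda'\}$, with $\lambda'\in[0.4\epsilon,0.5\epsilon]$ and possibly empty, whose frontier meets $\Gamma$ boundedly often. Then we choose the crossing arc so that it meets $\Gamma$ boundedly often outside $A'$.

In the interior of $A'$, the graph $\Gamma$ consists of boundedly many subarcs of the crossing arc of the expired patch. Before inserting the new graph, apply to $\Gamma$ a homeomorphism supported in $A'$ after which each of these subarcs meets the new arc at most twice. With these choices, any two graphs of patches cross boundedly often.

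\smallskip\noindent\emph{Step 3: the graphs.}
Let $G$ be the component of $\Gamma$ containing a fixed boundary component of $\Sigma$. Every complementary region of $\Gamma$ lies in a disk patch, or in an annular patch cut along its arc. So a curve running just inside a complementary region of $G$ bounds a disk in a patch. This disk cannot contain $G$. Hence every complementary region of $G$ is a disk lying in a patch, which gives (1).

Inserting or deleting a patch changes $G$ as in (b), with support the union of the closed faces of the smaller graph that meet the graph of the patch. The homeomorphism in Step 2 changes $G$ as in (c), with support the union of the closed faces meeting $A'$. These supports lie in boundedly many patches, which gives (2). Finally, by (i), a geodesic of length at most $\epsilon/2$ is the core of an annular patch, which gives (3).
\end{proof}

For multicurves $\alpha$ and $\beta$ in $\Sigma$, with peripheral and duplicate curves discarded, let $N(\alpha,\beta)$ be the exterior of the link $\alpha\times\{1\}\cup\beta\times\{-1\}$ in $\Sigma\times S^1$.

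\begin{theorem}\label{T:finite}
Choose any boundary component of $\Sigma$ as the rim. For any multicurves $\alpha$ and $\beta$, there are pants decompositions $P\supset\alpha$ and $P'\supset\beta$ with
\[ \delta(P,P')\lesssim\big(\|N(\alpha,\beta)\|+|\chi(\Sigma)|\big)\log^2 (2|\chi(\Sigma)|) . \]
\end{theorem}

\begin{proof}
Suppose first that every essential nonperipheral curve crosses $\alpha\cup\beta$. Then $N(\alpha,\beta)$ is hyperbolic by Thurston's theorem. For large $j$, so is the orbifold $\Sigma\times S^1$ with cone angle $2\pi/j$ along the link. Its volume is smaller, and the length of the link tends to $0$ as $j\to\infty$ \cite{Thurston}.

The reflection fixing $\Sigma\times\{\pm1\}$ is realized by an isometry. Half of the orbifold is therefore the convex core of a quasi-Fuchsian manifold $Q(X_0,X_1)$, bent by $\pi-\pi/j$ along $\alpha$ and $\beta$ (compare \cite{BO}). The conformal boundary is obtained by grafting. So for large $j$ the curves of $\alpha$ and $\beta$ are shorter than $\epsilon/2$ on $X_0$ and $X_1$, respectively. Theorem~\ref{T:L1} and Proposition~\ref{P:frames} give a sequence of $O(\|N(\alpha,\beta)\|+|\chi(\Sigma)|)$ frames, the first containing $\alpha$ and the last containing $\beta$.

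In general, cut $\Sigma$ along a multicurve $\sigma$, crossing neither $\alpha$ nor $\beta$, into pairs of pants and pieces of the kind just treated. The simplicial volumes associated with the pieces sum to at most $\|N(\alpha,\beta)\|$, as one sees by filling in the link components over $\sigma$ and cutting along $\sigma\times S^1$. Take the union of the graphs on the pieces, and perform their moves one piece at a time. By Proposition~\ref{P:frames}(1), this again gives such a sequence of frames on $\Sigma$, of rank $O(|\chi(\Sigma)|)$.

Give the first frame $G$ a cut set $J$ with exactly one point on each curve of $\alpha$. Order these points first, so that each curve comes after those met by its path to the rim in $G-J$. Then the $i$th curve is parallel to a component of $\partial W_i$, and so the adapted pants decomposition $P$ contains $\alpha$. Choose $P'\supset\beta$ in the same way. Carry $J$ along the sequence, finish with $O(|\chi(\Sigma)|)$ exchanges, and apply Proposition~\ref{P:moves}.
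\end{proof}

\section{Bounding volume}\label{S:volume}

We will apply Theorem~\ref{T:finite} to $\Sigma_k$. Because of the factor $\log^2|\chi(\Sigma_k)|$, we need $k$ to be polynomial in $n$. So we need a polynomial bound on the cost of cutting along $Y$.

\begin{lemma}\label{L:cut}
There is a multicurve $\alpha$, consisting of $\partial Y$ and a pants decomposition of $Y$, such that on $\Sigma_k$, for every $k\ge6n$,
\[ \|N(\alpha,f^k\alpha)\|\lesssim k\Vol(\overline M_f)+n^3 . \]
\end{lemma}

\begin{proof}
Write $M=\overline M_f$. Call a $2$-complex in a compact $3$-manifold \emph{good} if it contains the boundary, its faces are disks, and it cuts the manifold into balls and solid tori. Its \emph{size} is the total number of sides of its faces. A manifold with toral boundary and a good complex of size $t$ has simplicial volume $O(t)$, since after drilling the cores of the solid tori it can be triangulated with $O(t)$ tetrahedra.

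\smallskip\noindent\emph{Step 1: a small representative of $Y$.}
The boundary of $M$ has a collar of width $w\gtrsim1/n$ \cite{Basmajian}. Indeed, if two boundary planes of the universal cover are at distance $t$, then one projects to a disk of area $2\pi(\coth t-1)$ in the other, and this disk embeds in $\partial M$.

Since $Y$ is incompressible and boundary incompressible, it has a least area representative with free boundary, which is a limit of embeddings isotopic to $Y$ \cite[\S7]{FHS}. It meets $\partial M$ orthogonally, and by Gauss--Bonnet its area is at most $2\pi n$. Distance to $\partial M$ is convex on the collar, and hence subharmonic on this surface. So each of its level sets in the collar has length at least $\ell(\partial Y)$, and the coarea formula gives $w\,\ell(\partial Y)\le2\pi n$. Thus we may take $Y$ embedded, with area $O(n)$ and boundary length $O(n^2)$.

\smallskip\noindent\emph{Step 2: a good complex in $M$.}
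In the double of $M$, take disjoint Margulis tubes about the very short geodesics, invariant under the reflection. They meet $M$ in solid tori and balls. Let $M^\circ$ be their complement in $M$. Varying the radii over a unit interval, we arrange that $Y$ meets the boundaries of the tubes in total length $O(n)$, and that $\partial Y$ meets them in $O(n^2)$ points.

With its corners rounded, $M^\circ$ has bounded geometry. So it has a triangulation by $O(\Vol M)$ uniformly bi-Lipschitz tetrahedra \cite{Bowditch}. Form the dual cell decomposition, choosing each barycenter uniformly at random near the center of its simplex. The expected number of points in which the dual edges meet a surface is at most a constant times the sum of its area and boundary length, and similarly for curves in $\partial M^\circ$. So we can arrange that the dual edges meet $Y$ in $O(n^2)$ points and meet the corners of $M^\circ$ in $O(\Vol M)$ points.

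Let $\mathcal K$ be the union of $\partial M$ and the dual $2$-skeleton, including $\partial M^\circ$. Its only faces that are not disks are annuli where tubes meet $\partial M$. Cut each of these by one edge, meeting each piece of $\partial Y$ in that annulus at most twice. Then $\mathcal K$ is good, it has size $O(\Vol M)$, and its edges have bounded valence and meet $Y$ in $O(n^2)$ points.

\smallskip\noindent\emph{Step 3: cutting.}
Isotope $Y$ to minimize first its number of intersections with edges, and then its number of closed curves of intersection with faces. The usual innermost disk arguments show that $Y$ then meets the faces in $O(n^2)$ arcs, and meets the complementary regions in incompressible surfaces. These are disks and annuli, and they cut the regions into balls and solid tori. Adding an edge across each annulus gives $Y$ a cell structure of size $O(n^2)$.

Choose a pants decomposition adapted to the $1$-skeleton in each component of $Y$, and let $\alpha$ be its union with $\partial Y$. It has $O(n)$ curves, each crossing $O(n^2)$ edges.

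Lift $\mathcal K$ to $\overline M_{f^k}$, add a single lift of $Y$, and subdivide so that a neighborhood of $\alpha$ in $Y$ is a subcomplex. This is a good complex of size $O(k\Vol M+n^3)$. Cut along $Y$ to get $\Sigma_k\times[0,1]$, and double along the part of the boundary outside the neighborhoods of the two copies of $\alpha$. The result is $N(\alpha,f^k\alpha)$, with a good complex of comparable size.
\end{proof}

Next we find the mirror inside $S$.

\begin{lemma}\label{L:end}
Let $k\ge6n$, let $\Sigma=\Sigma_k$, and let $\alpha$ be as above. Suppose that for every choice of rim there are pants decompositions $P\supset\alpha$ and $P'\supset f^k\alpha$ of $\Sigma$ with $\delta(P,P')\le D$. Then
\[ k\,\tau(f)\le D':=D+C|\chi(\Sigma)|\log(2|\chi(\Sigma)|). \]
\end{lemma}

\begin{proof}
Put $g=f^k$, fix an attracting end, and let $N$ be large. For $0\le j<N$, choose a boundary component $b_j$ of $g^j\Sigma$ facing that end. With $b_j$ as the rim, choose $P_j\supset g^j\alpha$ and $P_j'\supset g^{j+1}\alpha$ on $g^j\Sigma$ with $\delta(P_j,P_j')\le D$.

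Define a pants decomposition $R_j$ of $\Sigma_{kN}$, for $0\le j\le N$, by taking
\[ P_i'\text{ on }g^i\Sigma-g^{i+1}Y\ \ (i<j),\qquad g^j\alpha\text{ on }g^jY,\qquad P_i\text{ on }g^i\Sigma-g^iY\ \ (i\ge j). \]
Then $R_j$ and $R_{j+1}$ restrict to $P_j$ and $P_j'$ on $g^j\Sigma$, and agree elsewhere. By Lemma~\ref{L:connected}, there is an arc $\gamma$ through $b_0,\dots,b_{N-1}$ whose part between $b_j$ and $b_{j+1}$ lies in $g^{j+1}(\Sigma-Y)$ and crosses each pair of pants of $R_0$ at most once.

Let $A$ be a one-holed surface with the same genus as $\Sigma$. Form $Z$ by attaching a pair of pants to $\Sigma_{kN}$ along $b_{N-1}$, and attaching $A$ to one of its free cuffs. Equivalently, $Z$ is $\Sigma_{kN}$ with a disk near $b_{N-1}$ replaced by $A$. Dragging this disk back along $\gamma$ turns $R_j$ into a pants decomposition of $Z-A$, in which $A$ is attached between two parallel copies of $b_j$. The union of $g^j\Sigma$, $A$, and the pair of pants between them is then a copy of $D(g^j\Sigma)$ with the holes of the mirror capped.

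Start with $R_0$, with $A$ at $b_0$, and with any pants decomposition of $A$. For each $j$ in turn, do the following.
\begin{enumerate}
\item Change the pants decomposition of $A$ to one that is homeomorphic to the capped mirror image of $P_j$. This costs $O(|\chi(\Sigma)|\log 2|\chi(\Sigma)|)$.
\item Use that homeomorphism to regard $A$ as the mirror, and change $P_j$ to $P_j'$. This costs at most $D$.
\item If $j<N-1$, move $A$ along $\gamma$ to $b_{j+1}$, at bounded cost for each pair of pants crossed.
\end{enumerate}
We obtain a path in $\mathcal P(Z)$ of length at most $ND'$. Its first vertex contains $\alpha$, and its last contains $R_N\supset g^N\alpha$ and $\partial A$. After applying to the whole path a homeomorphism supported in $A$, we may assume that the final pants decomposition of $A$ belongs to a finite list independent of $N$.

Each component of $U_+$ has infinite genus. So for some $L$ independent of $N$, we can embed $Z-\Sigma_{kN}$ in $g^N(\Sigma_{kL}-Y)$ as the $g^N$-translate of one of finitely many embeddings. Extend the path by a constant pants decomposition over the rest of $\Sigma_{k(N+L)}$, chosen so that on $g^N\Sigma_{kL}$ the last vertex is the $g^N$-translate of one of finitely many pants decompositions. A further path, of length at most some $C_f$ independent of $N$, then reaches a pants decomposition containing $g^{N+L}\alpha$.

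Lemma~\ref{L:closing} gives $k(N+L)\tau(f)\le ND'+C_f$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $k=n^3$. Then $|\chi(\Sigma_k)|\le n^4$, and \eqref{E:Miyamoto} shows that both $|\chi(\Sigma_k)|$ and $n^3$ are $O(k\Vol(\overline M_f))$. With $\alpha$ from Lemma~\ref{L:cut},
\[
k\,\tau(f)\lesssim\big(\|N(\alpha,f^k\alpha)\|+|\chi(\Sigma_k)|\big)\log^2(2|\chi(\Sigma_k)|)\lesssim k\Vol(\overline M_f)\log^2n .
\]
Here Theorem~\ref{T:finite} and Lemma~\ref{L:end} give the first inequality, and Lemma~\ref{L:cut} gives the second.
\end{proof}

\section{Examples with large translation length}\label{S:examples}

The idea is to use large Dehn twists, which cost little volume, to force prescribed curves onto every efficient pants path. One of these curves separates the others from the ends of $S$, so that no mirror is available for free.

\subsection{Counting intersection patterns}

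The \emph{parity graph} of a set of curves has a vertex for each curve, and an edge for each pair with odd intersection number. Say that a graph is \emph{$(g,m)$-realizable} if it is the parity graph of a set of curves in a one-holed essential subsurface $X\subset S$ of genus at most $g$, such that $\partial X$ and all of these curves occur on one pants path with at most $m$ moves.

\begin{lemma}\label{L:count}
Up to isomorphism, at most $g^gC^{g+m}$ graphs are $(g,m)$-realizable.
\end{lemma}

\begin{proof}
At the cost of doubling $m$, assume that the path $(P_t)$ starts at a vertex containing $\partial X$. For a multicurve $\sigma$ in minimal position with $\partial X$, let $\pi(\sigma)$ be the system of arcs and nonperipheral curves $\sigma\cap X$, with parallel copies identified.

Give a surface with corners the index $-\chi+\frac14\#\{\text{corners}\}$. The index is additive. On the pieces of $S-(\sigma\cup\partial X)$ it vanishes for rectangles and annuli without corners, and is otherwise at least $\frac12$. The components of $S-(P_t\cap P_{t+1})$ have index at most $2$. So $\pi(P_t\cap P_{t+1})$ cuts $X$ into pieces of finitely many topological types, and $\pi(P_t)$ and $\pi(P_{t+1})$ each add boundedly many arcs or curves to it. We thus get a sequence of $O(m)$ steps, starting from a pants decomposition of $X$, each of which inserts or deletes one arc or curve.

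Fix a model, with parametrized sides, for each type of piece $F$. Consider the mapping classes of $F$ rel boundary whose variation $H_1(F,\partial F;\Z/2)\to H_1(F;\Z/2)$ vanishes. They form a subgroup of finite index, and they act trivially on the mod $2$ homology of any ambient surface. This subgroup has finitely many orbits of arcs and curves in $F$. Call one representative of each orbit \emph{standard}.

At each insertion, apply an element of this subgroup to the entire remainder of the sequence so that the inserted arc or curve is standard. This does not change the parity graph. Fix, once and for all, identifications with the models for the pieces produced by each standard insertion and each deletion. Every step now follows one of finitely many rules, and replaces one or two pieces by one or two pieces. The initial gluing pattern and the steps determine all the curves up to a common homeomorphism.

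We count the possibilities as in \cite{STT}. The initial pattern is a rooted connected trivalent graph with fewer than $2g$ vertices and ordered half-edges. There are at most $C^g(6g)^{3g}/(2g)!\le (C')^gg^g$ of these. Label each of the $O(g+m)$ pieces that ever appear with the rule that destroys it and its role in that rule, if any. A step can be performed as soon as its pieces are present, this can be recognized from their labels, and steps that are simultaneously available commute. So we may perform the steps in a canonical order, and the list of labels in order of creation determines them. There are $C^{g+m}$ such lists, and $C^{g+m}$ ways to select a set of the curves that appear.
\end{proof}

For large $q$, consider bipartite graphs on vertices $1,\dots,2q$ that have $10q$ edges and contain the path $1,2,\dots,2q$. They represent at least
\[ \binom{q^2-2q+1}{8q+1}\Big/(2q)!\ \ge\ C^{-q}q^{6q} \]
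isomorphism classes. By Lemma~\ref{L:count}, there is a universal $c_0>0$ such that one of them, say $H_q$, is not $(5q,c_0q\log q)$-realizable.

Plumb annuli according to $H_q$, and call their cores $a_1,\dots,a_{2q}$. Cap with disks all boundary components but one, which is adjacent to $a_2$. This gives a surface $X$ of genus at most $5q$, with one boundary component $c$, which is filled by the $a_i$. Banding a parallel copy of $a_2$ to $c$ gives an arc $b_X$ crossing $a_1$ once.

\subsection{The homeomorphisms}

Let $S_0$ be an infinite cyclic cover of the closed surface of genus $2$. Let $\rho$ be a generator of the deck group, isotoped on a compact set so that it fixes a disk $D$ pointwise. Choose an essential arc $b_0$ in $S_0-D$ with endpoints on $\partial D$. Choose curves $e_1,\dots,e_u$ in $S_0-D$ whose $\rho$-translates include a pants decomposition of $S_0-D$, and a curve crossing each of its nonperipheral curves. After enlarging the list, we may assume that consecutive terms of $b_0,e_1,\dots,e_u,\rho(b_0)$ cross. None of these choices depends on $q$.

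Replace $D$ by $X$ to get a ladder surface $S$, and extend $\rho$ by the identity. Let $b=b_0\cup b_X$, and put
\[ (\gamma_1,\dots,\gamma_s)=(b,\,a_1,a_2,\dots,a_{2q},\dots,a_2,a_1,\,b,\,e_1,\dots,e_u),\qquad\gamma_{i+s}=\rho(\gamma_i). \]
Thus $\gamma_1=\gamma_{4q+1}=b$. Consecutive $\gamma_i$ cross, and every essential curve or line crosses some $\gamma_i$.

Let $T_i$ be the $N$th power of the Dehn twist about $\gamma_i$, where $N$ is even. When $i\equiv3\pmod s$, include in $T_i$ also the $N'$th power of the twist about $c$. Define
\[ f_q=f=T_1\cdots T_s\,\rho,\qquad c_i=T_1\cdots T_{i-1}(\gamma_i). \]
Then $f$ is end-periodic, with $\xi(f)=6$ and $n(f)\lesssim q$. Also $f(c_i)=c_{i+s}$, and we use this to define $c_i$ for all $i\in\Z$. The subsurface $X'=T_1(X)$ contains $c_2,\dots,c_{4q}$. Since $N$ is even, the parity graph of $c_2,\dots,c_{2q+1}$ is $H_q$.

Write $d_x$ for annular projection distance at a curve $x$. Let $\Lambda$ be much larger than $q\log q$. The triple $(c_{i-1},c_i,c_{i+1})$ is homeomorphic to $(\gamma_{i-1},\gamma_i,T_i\gamma_{i+1})$, which does not depend on $N'$. So we may choose $N$, and then $N'$, such that
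\begin{equation}\label{E:large}
d_{c_i}(c_{i-1},c_{i+1})\ge\Lambda\ \text{ for all }i,\qquad d_{\partial X'}(c_1,c_{4q+1})\ge\Lambda .
\end{equation}

We use two standard facts, which hold with a universal constant $C_0$ \cite{Behrstock}, \cite[\S5]{BBF}. If $d_x(y,z)\ge C_0$, then $z$ crosses $y$ and $d_y(x,z)\le C_0$ (Behrstock's inequality). For fixed curves $y$ and $z$, only finitely many $x$ satisfy $d_x(y,z)\ge C_0$. By induction on $j-i$, the first fact and \eqref{E:large} show that any two of the $c_i$ cross, and
\begin{equation}\label{E:order}
d_{c_j}(c_i,c_{j-1})\le C_0,\qquad d_{c_i}(c_j,c_{i+1})\le C_0\qquad(i<j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:examples}]
We show that $f$ is strongly irreducible, that $\Vol(\overline M_f)\lesssim q$, and that $\tau(f)\ge c_0q\log q$. Since $n(f)\lesssim q$, this gives the stated inequality, and Theorem~\ref{T:main} then forces $n(f_q)\to\infty$.

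\smallskip\noindent\emph{Strong irreducibility.}
Suppose $\lambda$ is a periodic curve, a periodic line, or a reducing curve. Then the sequence $i(\lambda,c_j)$ is bounded. By \eqref{E:large}, the union $c_{j-1}\cup c_{j+1}$, in minimal position, contains $\Lambda-C$ edge-disjoint loops homotopic to $c_j$. Hence
\[ i(\lambda,c_{j-1})+i(\lambda,c_{j+1})\ge(\Lambda-C)\,i(\lambda,c_j). \]
Applying this at a maximum shows that $\lambda$ misses every $c_j$.

Inductively, $\lambda$ then misses $\gamma_1,\dots,\gamma_s$ and is fixed by $T_1,\dots,T_s$. Here the twist about $c$ may be postponed until after $T_{4q}$, by which point $\lambda$ is known to miss all the $a_i$ and hence $c$. So $f^{-1}\lambda=\rho^{-1}\lambda$. The same applies to every $f^k\lambda$, and so $\lambda$ misses every $\gamma_i$. This is impossible.

\smallskip\noindent\emph{Volume.}
The manifold $\overline M_f$ is obtained from $\overline M_\rho$ by Dehn surgery on copies of $c,\gamma_1,\dots,\gamma_s$ in distinct fibers. Outside $X\times S^1$, neither $\overline M_\rho$ nor this link depends on $q$. The surface $X$ has a triangulation with $O(q)$ triangles containing $b_X$ and the $a_i$, and boundedly many strands of the link lie over each vertex and edge. So the link exterior has a triangulation with $O(q)$ tetrahedra. The double of $\overline M_f$ therefore has simplicial volume $O(q)$.

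\smallskip\noindent\emph{Translation length.}
Fix $P\in\mathcal P(S)$. Only finitely many curves of $P$ cross $c_0$, so $d_{c_j}(P,c_0)$ is defined and bounded for all but finitely many $j$. (Here and below, a curve $c_0$ means the term of index zero in our sequence.) By \eqref{E:order}, there is $j_0$, independent of $k$, such that for $j_0\le j\le ks-j_0$ the projections of $P$ and $f^kP$ to $c_j$ are within bounded distance of those of $c_{j-1}$ and $c_{j+1}$, respectively.

Let $(P_t)$ be a path from $P$ to $f^kP$. For $j$ in this range, let $t_j$ be the first time at which either $c_j\in P_t$ or $d_{c_j}(P_t,c_{j-1})\ge\Lambda/2$. One move changes an annular projection boundedly, as long as it is defined. So $P_{t_j}$ either contains $c_j$, or projects to $c_j$ at distance at least $\Lambda/3$ from both $c_{j-1}$ and $c_{j+1}$. In either case, Behrstock's inequality gives
\begin{equation}\label{E:timing}
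d_x(P_{t_j},c_j)\le C
\end{equation}
for every curve $x$ that crosses $c_j$ and projects to it within bounded distance of $c_{j-1}$ or $c_{j+1}$. Taking $x=c_{j-1}$ shows that $t_{j-1}\le t_j$.

Now let $j=1+ls$, and consider the part of the path between times $t_j$ and $t_{j+4q}$. Let $x$ be one of $c_{j+1},\dots,c_{j+2q}$, or the curve $\partial f^l(X')$. The last of these crosses $c_j$ and $c_{j+4q}$, and is disjoint from $c_{j+1}$ and $c_{j+4q-1}$. So in every case \eqref{E:timing} applies at both ends, and \eqref{E:large} and \eqref{E:order} give
\[ d_x(P_{t_j},P_{t_{j+4q}})\ge\Lambda-C . \]
If some such $x$ does not occur on this part of the path, then it has $\gtrsim\Lambda$ moves. If they all occur, then it realizes $H_q$. Either way it has at least $c_0q\log q$ moves, where $c_0$ is the constant in the choice of $H_q$.

These parts of the path do not overlap, and their number is at least $k$ minus a constant independent of $k$. Hence $\liminf d(P,f^kP)/k\ge c_0q\log q$ for every $P$.
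\end{proof}

\end{document}
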